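\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\w}{\omega}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\IL}{\mathbb L}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\conc}{{}^\frown}

\title[Products of Hurewicz spaces: a short proof]
{A short proof of the product theorem for Hurewicz spaces in the Laver model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Repov\v{s} and Zdomskyy showed that in the Laver model a Lindel\"of product
of two Hurewicz spaces is Menger. We give a short direct proof. It yields the
Hurewicz property of the product, with the required finite subfamilies read
off from a single Laver real of the iteration.
\end{abstract}

\maketitle

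\section{Introduction}

Let $X$ be a topological space; no separation axioms are assumed. Suppose
that, whenever $\U_0,\U_1,\dots$ are open covers of $X$, one can select finite
$\V_n\subset\U_n$ so that each point lies in $\bigcup\V_n$ for some $n$. Then
$X$ is called \emph{Menger}. If the selection can always be made so that each
point lies in $\bigcup\V_n$ for all but finitely many $n$, then $X$ is called
\emph{Hurewicz}. Both notions go back to \cite{Hur25,Hur27}. Clearly,
\[
\sigma\text{-compact}\ \Rightarrow\ \text{Hurewicz}\ \Rightarrow\
\text{Menger}\ \Rightarrow\ \text{Lindel\"of}.
\]

Products of such spaces can behave badly. Todor\v{c}evi\'c \cite{Tod95} found
in ZFC two Hurewicz spaces whose product is not Lindel\"of. For sets of reals
this cannot happen, but CH provides a Hurewicz set of reals with a non-Menger
square \cite[Theorem~2.12]{COC2}, and weaker assumptions also give
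counterexamples \cite{SchTsa02}. Repov\v{s} and Zdomskyy
\cite[Theorem~1.1]{RepZdo17} proved that in Laver's model for the Borel
conjecture \cite{Lav76}, a product of two Hurewicz spaces is Menger as soon as
it is Lindel\"of. Zdomskyy \cite{Zdo20} later improved the conclusion to the
Hurewicz property. Our aim is a simpler proof of these results.

\begin{theorem}\label{main}
The following holds in the Laver model. If $X$ and $Y$ are Hurewicz spaces and
$X\times Y$ is Lindel\"of, then $X\times Y$ is Hurewicz, and hence Menger. For
metrizable $X$ and $Y$ the Lindel\"of assumption can be omitted.
\end{theorem}

A third proof is contained in \cite{RepZdo25}, which also treats the product
of a Hurewicz space and a Menger space; we do not reprove that extension. The
three earlier proofs share a plan. First, Laver's analysis of names
\cite[Lemma~14]{Lav76} is used to establish a concentration property of
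Hurewicz subspaces of the Cantor space. Next, this property and the inequality
$\mathfrak b>\w_1$ are applied to products of such subspaces. Finally, general
spaces are reduced to subspaces of the Cantor space, which in
\cite{RepZdo17,RepZdo25} is done through the semifilter characterizations of
\cite{Zdo05}.

We bypass these three stages by working with the given covers of $X\times Y$.
The starting point is elementary: however a cover of $X\times Y$ by rectangles
is split into two classes, either the $X$-sides of the first class cover $X$,
or the $Y$-sides of the second class cover $Y$. Thus each of countably many
splittings can be handled by the Hurewicz property of one factor
(Lemma~\ref{split}). A lemma on binary strings (Lemma~\ref{laver}) shows that
countably many splittings from an intermediate model suffice to deal with any
given point of the product.

Several ingredients are adapted from earlier work. Lemma~\ref{laver} is a
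variant of \cite[Lemma~14]{Lav76}, which we prove from pure decision and the
Laver property. The passage to an intermediate model closed under witnesses
follows Miller and Tsaban \cite{MilTsa10} and \cite{RepZdo17}, and the next
Laver real over that model already appears in \cite{Zdo20}. Lemma~\ref{split}
takes the place of the separation of countable sets from Hurewicz sets by
$G_\delta$-sets \cite[Theorem~5.7]{COC2}, used in \cite{Zdo20,RepZdo25}. Our
use of a point-finite family was suggested by Dow's proof that
$\alpha_2$-spaces are $\alpha_1$ in the Laver model \cite{Dow90}.

The only results used without proof are the three textbook facts about Laver
forcing stated at the beginning of the next section.

\section{Proof of Theorem~\ref{main}}

We begin by fixing notation. A \emph{Laver tree} is a tree
$T\subset\w^{<\w}$ with a node, its \emph{stem}, which is comparable with all
nodes of $T$ and such that every node extending it (the stem included) has
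infinitely many immediate successors in $T$. Laver forcing $\IL$ consists of
these trees, ordered by inclusion. For $t\in T$, the subtree of nodes
comparable with $t$ is denoted by $T_t$.

The Laver model is $V[G]$, where $V$ satisfies CH and $G$ is generic for the
countable support iteration of $\IL$ of length $\w_2$. We write $V[G_\alpha]$
for the intermediate models and $\ell_\alpha\in\w^\w$ for the Laver real over
$V[G_\alpha]$ added at stage $\alpha$. The following facts are standard, see
\cite{Lav76} and \cite[Sections~6.3 and~7.3]{BarJud95}.

\begin{enumerate}
\item[(F1)] Cardinals are preserved, and $V[G_\alpha]$ has $\w_1$ reals for
each $\alpha<\w_2$. If $\alpha\leq\w_2$ has uncountable cofinality, then each
real of $V[G_\alpha]$ lies in $V[G_\beta]$ for some $\beta<\alpha$.

\item[(F2)] \emph{Pure decision.} If $T\in\IL$ forces that $\dot a$ belongs to
a given finite set, then some $T'\leq T$ with the same stem decides $\dot a$.

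\item[(F3)] \emph{Laver property.} Let $\beta<\w_2$ and let
$\la D_n:n\in\w\ra\in V[G_\beta]$ be a sequence of finite sets. For each
$\sigma\in\prod_nD_n$ in $V[G]$ there is $S\in V[G_\beta]$ such that
$\sigma(n)\in S(n)\subset D_n$ and $|S(n)|\leq 2^n$ for all $n$.
\end{enumerate}
In (F3) we use that the part of the iteration after stage $\beta$ is again a
Laver iteration over $V[G_\beta]$ \cite[Lemma~11]{Lav76}.

Below, $C=\{0,1\}^\w$ is the Cantor space, and ``almost all'' means ``all but
finitely many''.

\begin{lemma}\label{laver}
Let $\alpha<\w_2$ and $\ell=\ell_\alpha$, and let
$\la\sigma_n:n\in\w\ra\in V[G]$ satisfy $\sigma_n\in\{0,1\}^{\ell(n)}$ for all
$n$. Then there is $q=\la q_m:m\in\w\ra\in C^\w\cap V[G_\alpha]$ with the
following property. For each $j:\w\times\w\to\w$ in $V[G_\alpha]$, for almost
all $n$ there is $m$ such that $\sigma_n$ extends $q_m\uhr j(n,m)$.
\end{lemma}

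\begin{proof}
By (F3) with $\beta=\alpha+1$, there is $S\in V[G_{\alpha+1}]$ such that each
$S(n)$ is a $2^n$-tuple of strings from $\{0,1\}^{\ell(n)}$, one of which is
$\sigma_n$. Working in $V[G_\alpha]$, take an $\IL$-name $\dot S$ for $S$ such
that every condition forces each $\dot S(n)$ to be a $2^n$-tuple from
$\{0,1\}^{\dot\ell(n)}$.

Given a Laver tree, we prune it level by level, starting at its stem. At step
$n$, do the following for each node $s$ of length $n$ in the current tree $T$.
If $t=s\conc k\in T$, then $T_t$ forces $\dot\ell(n)=k$, which leaves finitely
many possibilities for $\dot S(n)$. By (F2), shrink $T_t$, keeping its stem
$t$, so that it forces $\dot S(n)=S_t$ for some tuple $S_t$. After padding its
entries with zeros, $S_t$ becomes a point of the compact metrizable space
$C^{2^n}$. Retain only an infinite set of immediate successors $t$ of $s$
along which $S_t$ converges to some $u_s\in C^{2^n}$.

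Step $n$ removes no node of length at most $n$, so the intersection of all
these trees is a Laver tree. The trees obtained in this way are dense in
$\IL$, so the generic filter contains one of them, say $T^*$. Thus $\ell$ is a
branch of $T^*$, and $S(n)=S_{\ell\uhr(n+1)}$ for almost all $n$. Let
$q\in V[G_\alpha]$ list all coordinates of the countably many tuples $u_s$
attached to $T^*$.

Now fix $j\in V[G_\alpha]$. Let $s\in T^*$ extend the stem and have length
$n$. As $S_{s\conc k}$ converges to $u_s$, there is $h(s)\in\w$ such that
whenever $s\conc k\in T^*$ and $k\geq h(s)$, every entry of $S_{s\conc k}$
extends $q_m\uhr j(n,m)$ for some $m$. (The entries have length $k$, so the
padding plays no role for large $k$.) Choose $h$ in $V[G_\alpha]$, with value
$0$ on the rest of $\w^{<\w}$. Any Laver tree can be pruned so that all its
nodes $s\conc k$ longer than the stem satisfy $k\geq h(s)$. By genericity,
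$\ell(n)\geq h(\ell\uhr n)$ for almost all $n$. Hence, for almost all $n$,
every entry of $S(n)$, and in particular $\sigma_n$, extends some
$q_m\uhr j(n,m)$.
\end{proof}

We turn to the topological part, which needs no forcing. Suppose that for each
$n\in\w$ we are given a cover $\{A^n_k\times B^n_k:k\in\w\}$ of $X\times Y$ by
open rectangles. A finite or infinite binary sequence $s$ splits the
rectangles indexed by its domain into two classes. Put
\begin{gather*}
A(n,s)=\bigcup_{s(k)=0}A^n_k,\qquad B(n,s)=\bigcup_{s(k)=1}B^n_k,\\
F(n,s)=\bigl(X\setminus A(n,s)\bigr)\times\bigl(Y\setminus B(n,s)\bigr).
\end{gather*}
The set $F(n,s)$ shrinks as $s$ is extended. Moreover, for every $r\leq\w$,
\begin{equation}\label{rect}
(X\times Y)\setminus\bigcup_{k<r}A^n_k\times B^n_k
=\bigcup_{s\in\{0,1\}^r}F(n,s).
\end{equation}
Indeed, $\la x,y\ra$ belongs to either side exactly when for each $k<r$ at
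least one of $x\notin A^n_k$ and $y\notin B^n_k$ holds.

\begin{lemma}\label{split}
If $X$ and $Y$ are Hurewicz, then for each $q=\la q_m:m\in\w\ra\in C^\w$ there
is $j:\w\times\w\to\w$ such that each point of $X\times Y$ belongs to
$F(n,q_m\uhr j(n,m))$ for only finitely many pairs $\la n,m\ra$.
\end{lemma}

\begin{proof}
By \eqref{rect} with $r=\w$, each $F(n,q_m)$ is empty, that is, $A(n,q_m)=X$
or $B(n,q_m)=Y$. Let $I$ be the set of pairs $\la n,m\ra$ with $A(n,q_m)=X$.
For each such pair, $\la A(n,q_m\uhr r):r\in\w\ra$ is an increasing open cover
of $X$. Since $X$ is Hurewicz, we can define $j$ on $I$ so that each $x\in X$
lies in $A(n,q_m\uhr j(n,m))$ for almost all $\la n,m\ra\in I$. (If $I$ is
finite, any values will do.) In the same way, since $Y$ is Hurewicz, we can
define $j$ outside $I$ so that each $y\in Y$ lies in $B(n,q_m\uhr j(n,m))$ for
almost all $\la n,m\ra\notin I$. This $j$ is as required.
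\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Work in $V[G]$, and let $\la\U_n:n\in\w\ra$ be open covers of $X\times Y$,
which we may assume to be nonempty. As $X\times Y$ is Lindel\"of, each $\U_n$
is refined by a cover $\{A^n_k\times B^n_k:k\in\w\}$ consisting of open
rectangles. For each $q\in C^\w$ fix a function $j_q$ given by
Lemma~\ref{split}.

Both $q$ and $j_q$ are coded by reals. By (F1), there is a strictly increasing
sequence $\la\alpha_\xi:\xi<\w_1\ra$ in $\w_2$ such that
$j_q\in V[G_{\alpha_{\xi+1}}]$ whenever $q\in C^\w\cap V[G_{\alpha_\xi}]$. Let
$\alpha<\w_2$ be its supremum. By (F1) again,
\begin{equation}\label{closed}
j_q\in V[G_\alpha]\quad\text{for all }q\in C^\w\cap V[G_\alpha].
\end{equation}

Put $\ell=\ell_\alpha$. We claim that for each $z\in X\times Y$ the set
\[
N=\Bigl\{n\in\w:z\notin\bigcup_{k<\ell(n)}A^n_k\times B^n_k\Bigr\}
\]
is finite. For $n\in N$, use \eqref{rect} to choose
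$\sigma_n\in\{0,1\}^{\ell(n)}$ with $z\in F(n,\sigma_n)$. For $n\notin N$,
choose $\sigma_n\in\{0,1\}^{\ell(n)}$ arbitrarily. Let $q\in V[G_\alpha]$ be
given by Lemma~\ref{laver}. By \eqref{closed}, the conclusion of that lemma
applies to $j_q$. So for almost all $n\in N$ there is $m$ with
\[
z\in F(n,\sigma_n)\subset F\bigl(n,q_m\uhr j_q(n,m)\bigr).
\]
By the choice of $j_q$, only finitely many pairs $\la n,m\ra$ satisfy this.
Hence $N$ is finite.

Now form $\V_n$ by choosing, for each $k<\ell(n)$, a member of $\U_n$
containing $A^n_k\times B^n_k$. By the claim, these finite families witness
that $X\times Y$ is Hurewicz.

Finally, metrizable Hurewicz spaces are Lindel\"of and therefore second
countable, so the product of two of them is Lindel\"of.
\end{proof}

\end{document}
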